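\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\let\P\relax
\DeclareMathOperator{\P}{\mathbb{P}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\Cluster}{\textup{\textsc{Cluster}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{#1} (Restated)\textbf{.}\itshape}{\par\medskip}

\title{High-Probability Size Bounds for Distributed Spanners\\ and Sparsified Low Diameter Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random shift clustering computes a spanner of stretch $2k-1$ with $O(n^{1+1/k})$ edges in $k$ rounds of the CONGEST model, but the size bound holds only in expectation. Forster, Gr\"osbacher, and de Vos [OPODIS'21] asked whether it can be obtained with high probability. We show that it can, for every $k\geq 2$, in $O(k)$ rounds. The stretch and the running time hold for every outcome of the random choices. Earlier algorithms with this stretch and running time lose a factor $\log n$ in the size when high probability is required. We also strengthen the underlying clustering theorem. In $2k-2$ rounds we compute a sparsified low diameter decomposition of strong diameter $2k-2$ whose size is $O(n^{1+1/k})$ in expectation and $O(n^{1+1/k}+n\log^2 n)$ with high probability. For $k\leq \ln n/(2\ln\ln n)$, its size exceeds $30n^{1+1/k}$ with probability at most $4\exp(-n^{1/(2k)})$. Finally, with messages of $O(\log^2 n)$ bits, exactly $k$ rounds suffice for a spanner to which, with high probability, every vertex contributes $O(n^{1/k}+\log n)$ edges.
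\end{abstract}

\section{Introduction}
Many distributed graph algorithms begin by dividing the network into clusters of small diameter. A particularly fast way to do so is the random shift method of Miller, Peng, and Xu~\cite{MPX13}, in which all vertices grow balls at once, each with a random head start. The method keeps the connections between clusters sparse in expectation. A sequential algorithm can turn this into a high-probability guarantee by keeping the best of several runs. A distributed algorithm cannot easily do the same, since comparing two runs takes time proportional to the diameter of the network.

We study this gap for the following notion, which Forster, Gr\"osbacher, and de Vos~\cite{FGV21} isolated as the common core of spanner and synchronizer constructions. All graphs in this paper are undirected and unweighted, with $n$ vertices and $m$ edges.

\begin{definition}[\cite{FGV21}]
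A \emph{sparsified $(\zeta,\delta)$-low diameter decomposition} of $G=(V,E)$ consists of a partition of $V$ into \emph{clusters} and a set $F\subseteq E$ with the following properties:
\begin{itemize}
\item every cluster induces a subgraph of diameter at most $\delta$;
\item for every $(x,y)\in E$, the set $F$ contains an edge from $x$ to the cluster of $y$, or an edge from $y$ to the cluster of $x$;
\item $|F|\leq\zeta$.
\end{itemize}
It is \emph{tree-supported} if every cluster comes with a rooted spanning tree of height at most $\delta/2$.
\end{definition}

The main theorem of~\cite{FGV21} gives a tree-supported decomposition with $\delta=2k-2$ and $\E[\zeta]=O(n^{1+1/k})$ in $k$ rounds of the CONGEST model. The size of that decomposition is not concentrated. In Appendix~\ref{app:example} we give graphs on which it is $\Omega(n^{1+1/k}\log n)$ with probability $\Omega(n^{-1/2})$. Our first result is a clustering algorithm whose size has a much lighter tail.

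\begin{theorem}\label{thm:main}
For every integer $k\geq 2$, a tree-supported sparsified $(\zeta,2k-2)$-low diameter decomposition can be computed in $2k-2$ rounds of the CONGEST model, where $\E[\zeta]\leq 10n^{1+1/k}$ and, for every $t\geq 1$,
\[
\P\left[\zeta>10n^{1+1/k}+10nt(t+\ln n)\right]\leq 4e^{-t}.
\]
\end{theorem}

We say that an event holds \emph{with high probability} if it has probability at least $1-n^{-c}$, where $c\geq1$ is any integer constant fixed in advance. Constants in the $O$-notation may depend on $c$. Theorem~\ref{thm:main} thus gives $\zeta=O(n^{1+1/k}+n\log^2 n)$ with high probability. If $k\leq \ln n/(2\ln\ln n)$, that is, if $n^{1/k}\geq\ln^2 n$, this is $O(n^{1+1/k})$. In that range, the choice $t=n^{1/(2k)}$ even gives
\[
\P\left[\zeta>30n^{1+1/k}\right]\leq 4\exp\left(-n^{1/(2k)}\right).
\]
As in~\cite{FGV21}, the diameter and the running time hold with certainty. The price of the tail bound is $k-2$ additional rounds.

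\subparagraph*{Spanners}
A subgraph $H$ of $G$ is a \emph{spanner of stretch $\alpha$} if $d_H(x,y)\leq\alpha$ for every edge $(x,y)$ of $G$, so that no distance grows by more than a factor $\alpha$. Every graph has a spanner of stretch $2k-1$ with $O(n^{1+1/k})$ edges~\cite{ADDJS93}. Under the girth conjecture of Erd\H{o}s, this size is optimal, and a distributed construction needs $k$ rounds~\cite{Elkin07,DGPV08}.

Following Baswana and Sen~\cite{BS07} and Miller et al.~\cite{MPVX15}, Elkin and Neiman~\cite{EN19} gave a $k$-round CONGEST algorithm that, with probability $1-\epsilon$, achieves stretch $2k-1$ and size $O(n^{1+1/k}/\epsilon)$. The algorithm of~\cite{FGV21} always achieves the stretch and has expected size $O(n^{1+1/k})$. In these random shift algorithms, a union bound over the vertices gives size $O(n^{1+1/k}\log n)$ with high probability. Whether the logarithm can be removed was asked in~\cite{FGV21}, and the question was raised again by Chang and Li~\cite{CL23}.

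The known ways of avoiding this logarithm need more time or larger messages. In the CONGEST model, Bezdrighin et al.~\cite{BEG22} obtain $O(n^{1+1/k}\log k+nk)$ edges deterministically in $\operatorname{polylog} n$ rounds. The deterministic algorithms of Grossman and Parter~\cite{GP17} are fast for $k=2$, but take polynomially many rounds for larger $k$. With unbounded messages, one can obtain $O(kn^{1+1/k})$ edges deterministically in $O(k)$ rounds~\cite{DGPV08}, or simulate the greedy algorithm in $O(k\log^2 n)$ rounds~\cite{DMPRS05}. We answer the question for all $k$.

\begin{theorem}\label{thm:spanner}
For every integer $k\geq2$, there is a CONGEST algorithm that always terminates in $O(k)$ rounds and always outputs a spanner of stretch $2k-1$. With high probability, the spanner has $O(n^{1+1/k})$ edges.
\end{theorem}

For $k\leq\ln n/(2\ln\ln n)$, this follows from Theorem~\ref{thm:main}. Larger $k$ needs a second construction. It includes the case of $O(n)$ edges, stretch $O(\log n)$, and $O(\log n)$ rounds.

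With slightly longer messages, we can match the lower bound of $k$ rounds exactly and bound the contribution of every single vertex.

\begin{theorem}\label{thm:krounds}
For every integer $k\geq2$, there is a $k$-round algorithm with messages of $O(\log^2 n)$ bits in which every vertex selects some of its incident edges. The selected edges always form a spanner of stretch $2k-1$. With high probability, every vertex selects at most $8n^{1/k}+O(\log n)$ edges.
\end{theorem}

\subparagraph*{Synchronizers}
Awerbuch's synchronizer $\gamma$~\cite{Awerbuch85} uses a sparsified decomposition to simulate a synchronous algorithm on an asynchronous network. The decomposition is computed once, so an unlucky one is paid for in every simulated round. The message bound in~\cite{FGV21} holds in expectation, and Theorem~\ref{thm:main} adds a high-probability bound.

\begin{corollary}\label{cor:sync}
For every integer $k\geq 2$, a synchronous CONGEST algorithm with $T$ rounds and $M$ messages can be simulated on an asynchronous CONGEST network in time $O(kT)$. With high probability, the simulation sends $O(M+T(n^{1+1/k}+n\log^2 n))$ messages. The setup takes $O(k)$ time and $O(km)$ messages.
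\end{corollary}

\subsection*{Technical Overview}
Random shift clustering fails to concentrate when a few shifts affect a large part of the graph. We therefore begin by sampling about $n^{1/k}$ vertices and clustering everything within distance $k-1$ of them. These clusters are so few that every vertex can afford an edge to each of them. A vertex that is left over has a small $(k-1)$-ball. This has two consequences. First, the remaining graph can be clustered with shifts capped at $k-2$ instead of $k-1$. Second, with this lower cap, the number of edges that a vertex selects depends only on its $(k-1)$-ball, so no shift affects many vertices. A tail bound for bounded dependence then applies. We use it twice, because the remaining balls have the required size $O(n^{1-1/k})$ only on average, and this average must itself be concentrated.

A high-probability guarantee needs about $\log^2 n$ sampled vertices. For large $k$, a vertex cannot afford an edge to each of their clusters. In that range, however, we can shorten the radius by $\Theta(\sqrt{\log n}\log\log n)$ at almost no cost in size, and spend the spare distance on merging. We group the vertices into $O(n/\log n)$ small cells, each of which can afford $O(\log n)$ edges. Every small cell takes the label of a sampled cluster that it meets, and then repeatedly adopts the first label, in a random order, among its neighbors. There are only polylogarithmically many labels, so the set of labels that can have reached a given cell barely grows in most phases. In such a phase the cell is very unlikely to see many labels that precede its own, and it can connect to all of them.

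Several ingredients come from earlier work. The capped geometric shifts, the tie-breaking by identifiers, and the rule for selecting edges are those of~\cite{FGV21}, which builds on~\cite{MPVX15,EN19}. Removing large balls in order to bound dependence is due to Chang and Saranurak~\cite{CS19} and Chang and Li~\cite{CL23}, who use it for ordinary low diameter decompositions, with a number of rounds that is at least logarithmic. Combining Voronoi cells of a random sample with random shifts on the remaining vertices appears in the local algorithm of Lenzen and Levi~\cite{LL18}. Saving edges by first contracting small clusters is standard, see, e.g.,~\cite{BEG22}, and propagating the minimum of a random order goes back to Cohen~\cite{Cohen97}. Theorem~\ref{thm:krounds} applies the disjoint-regions rule of Derbel et al.~\cite{DGPV08} to lists of $\Theta(\log n)$ shifted centers. Lists of this length also occur in the spanners of Parter et al.~\cite{PRVY19}. The main new steps are the two-level concentration argument, which loses nothing in the diameter, and the merging procedure for large $k$.

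\section{The Clustering Algorithm}\label{sec:clustering}
We assume that the vertices know $n$ and $k$ and have distinct identifiers of $O(\log n)$ bits. Let $\varepsilon_u\in(0,1)$ be the identifier of $u$, scaled into the unit interval. An output edge is known to the endpoint that selects it, and one more round would inform the other endpoint. We write $B_G(x,r)$ for the set of vertices at distance at most $r$ from $x$ in $G$.

For a real $q>1$ and an integer $r\geq0$, a \emph{$(q,r)$-shift} is a random variable $\delta\in\{0,\dots,r\}$ with $\P[\delta\geq j]=q^{-j}$ for $0\leq j\leq r$. In particular, $\P[\delta\geq j+1\mid\delta\geq j]=1/q$ for $0\leq j<r$.

\subsection{Construction}
The algorithm $\Cluster(p,R,q)$ takes a probability $p\in(0,1]$, an integer $R\geq1$, and a real $q>1$. It has two stages.

In the first stage, every vertex joins a set $S$ independently with probability $p$. Every vertex $x$ with $d_G(x,S)\leq R$ joins the cluster of the center $u\in S$ that maximizes $\varepsilon_u-d_G(u,x)$. We call these clusters \emph{cells}. Let
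\[
U:=\{x\in V: d_G(x,S)>R\}
\]
be the set of the other vertices.

In the second stage, every $u\in U$ draws an independent $(q,R-1)$-shift $\delta_u$. For $x\in U$, define the \emph{score} of $u$ at $x$, and the best score at $x$, by
\[
\sigma_x(u):=\delta_u+\varepsilon_u-d_{G[U]}(u,x),\qquad \tau(x):=\max_{u\in U}\sigma_x(u).
\]
The maximizer $c_x$ is unique, since the finite scores have distinct fractional parts. The vertex $x$ joins the cluster with center $c_x$. Then, for every other cluster that contains a neighbor $y\in U$ of $x$ with $\tau(y)>\tau(x)$, the vertex $x$ selects one edge into that cluster. Let $Y_x$ be the number of edges that $x$ selects, and let $F_U$ be the set of all selected edges.

\subsection{Tree-Support}
\begin{lemma}\label{lm:trees}
Every cell has a spanning tree of height at most $R$, and every second-stage cluster has a spanning tree of height at most $R-1$, rooted at its center. For every edge between two second-stage clusters, one endpoint has an edge of $F_U$ into the cluster of the other.
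\end{lemma}
\begin{proof}
Let $x\in U$ and $u=c_x$. Since $\sigma_x(u)\geq\sigma_x(x)>0$, we have $d_{G[U]}(u,x)\leq\delta_u\leq R-1$. If $x\neq u$, let $y$ follow $x$ on a shortest path to $u$ in $G[U]$. For every $v\neq u$,
\[
\sigma_y(v)\leq\sigma_x(v)+1<\sigma_x(u)+1=\sigma_y(u).
\]
Hence $c_y=u$, and we can make $y$ the parent of $x$. The same argument, with the scores $\varepsilon_u-d_G(u,x)$ for $u\in S$, applies to the cells. Finally, if $x,y\in U$ are adjacent and $c_x\neq c_y$, then $\tau(x)$ and $\tau(y)$ have different fractional parts. The endpoint with the smaller value selects the required edge.
\end{proof}

\subsection{Implementation and Running Time}\label{sec:implementation}
The first stage is a breadth-first search from $S$. After $R$ rounds, every vertex knows its cell or knows that it lies in $U$. In the second stage, $x$ starts with the value $\delta_x+\varepsilon_x$. In every round, it sends its value to its neighbors in $U$, subtracts one from the values it receives, and keeps the largest value seen. After $i$ rounds, $x$ holds the best score among the centers in $B_{G[U]}(x,i)$. By Lemma~\ref{lm:trees}, this is $\tau(x)$ for $i=R-1$.

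In one last round, every vertex tells its neighbors its center and its score. The parents and the edges of $F_U$ are then chosen locally. A score is encoded by a small integer and an identifier, so the algorithm takes $2R$ rounds of the CONGEST model.

\section{Constructing a Sparsified Low Diameter Decomposition}\label{sec:size}
We now bound the size of $F_U$. The following consequence of Finner's inequality is a form of the tail bound for read-$k$ families~\cite{GLSS15}.

\begin{lemma}\label{lm:finner}
Let $Z_1,Z_2,\dots$ be finitely many functions of a finite family of independent random variables. Suppose that every variable is an argument of at most $b$ of the functions, where $b\geq1$, and that $\E[e^{Z_i}]\leq e^{a_i}$ for all $i$. Then, for every $t>0$,
\[
\P\Big[\sum_i Z_i>\sum_i a_i+bt\Big]\leq e^{-t}.
\]
\end{lemma}
\begin{proof}
Finner's inequality~\cite{Finner92} states that nonnegative functions $f_i$ with this dependence structure satisfy $\E[\prod_i f_i^{1/b}]\leq\prod_i\E[f_i]^{1/b}$. With $f_i=e^{Z_i}$, we get $\E[\exp(\sum_iZ_i/b)]\leq\exp(\sum_ia_i/b)$. Now apply Markov's inequality.
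\end{proof}

The next lemma bounds the number of scores close to the top. It adapts the order statistics argument of~\cite{MPVX15,EN19} to capped shifts. The case $L>1$ is needed only in Section~\ref{sec:krounds}.

\begin{lemma}\label{lm:ties}
Let $\delta_1,\dots,\delta_M$ be independent $(q,r)$-shifts, let $g_1,\dots,g_M$ be reals with distinct fractional parts, and let $X_i:=\delta_i+g_i$. For an integer $1\leq L\leq M$, let $\tau$ be the $L$-th largest of the $X_i$. Put $W:=|\{i:X_i\geq\tau-1\}|$ and $N:=|\{i:\delta_i=r\}|$. Then, for every integer $h\geq1$,
\[
\P[W>2h]\leq\P[N>h]+\P[\Bin(h,1/q)<L].
\]
\end{lemma}
\begin{proof}
We may assume $M>2h$. Let $J$ be the set of indices of the $2h$ largest values, and let $a:=\max_{i\notin J}X_i$. Condition on $J$ and on $(\delta_i)_{i\notin J}$. This fixes $a$. For $i\in J$, let $j_i$ be the least nonnegative integer with $j_i+g_i>a$. The only constraint on the shifts in $J$ is that $\delta_i\geq j_i$ for each $i\in J$, so they remain independent.

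If more than $h$ indices of $J$ have $j_i=r$, then $N>h$. Otherwise, at least $h$ indices of $J$ have $j_i<r$. Each of these satisfies $\delta_i\geq j_i+1$, and hence $X_i>a+1$, independently with probability $1/q$. If at least $L$ of them do, then $\tau-1>a$ and $W\leq2h$.
\end{proof}

For $x\in U$, let $b_x:=|B_{G[U]}(x,R)|$. We first analyze the second stage in terms of these numbers.

\begin{lemma}\label{lm:moment}
Fix the outcome of the first stage, and let $x\in U$. Then $Y_x$ is a function of the shifts in $B_{G[U]}(x,R)$, and
\[
\E\left[e^{Y_x/(4q)}\right]\leq\exp\left(1+b_xq^{-R}\right).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:trees}, $c_y$ and $\tau(y)$ are determined by the shifts in $B_{G[U]}(y,R-1)$. Applying this to $x$ and its neighbors proves the first claim.

Apply Lemma~\ref{lm:ties} with $L=1$ and $r=R-1$ to the scores $\sigma_x(u)$ for $u\in B_{G[U]}(x,R)$. If $x$ selects an edge because of a neighbor $y$, then $c_y\neq c_x$ and $\sigma_x(c_y)\geq\tau(y)-1>\tau(x)-1$. Hence $Y_x\leq W-1$. For real $s>0$, the inequality $Y_x>2s+1$ therefore implies $W>2\lceil s\rceil$, and so
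\[
\P[(Y_x-1)/2>s]\leq\P[N>s]+e^{-s/q}.
\]
Put $\theta:=1/(2q)$. Every random variable $A$ satisfies $\E[e^{\theta A}]\leq1+\int_0^\infty\theta e^{\theta s}\P[A>s]\,ds$, with equality if $A\geq0$. It follows that
\[
\E\left[e^{(Y_x-1)/(4q)}\right]\leq\E\left[e^{\theta N}\right]+\int_0^\infty\theta e^{-\theta s}\,ds=\E\left[e^{\theta N}\right]+1.
\]
Here $N$ has distribution $\Bin(b_x,q^{1-R})$. Since $e^\theta-1\leq1/q$, we have $\E[e^{\theta N}]\leq\exp(b_xq^{-R})$. Thus $\E[e^{Y_x/(4q)}]\leq2e^{1/4}\exp(b_xq^{-R})$, and $2e^{1/4}<e$.
\end{proof}

Next, we show that the first stage makes both the maximum and the sum of the $b_x$ small.

\begin{lemma}\label{lm:balls}
We have $\E[\sum_{x\in U}b_x]\leq n/p$. Moreover, let $t\geq1$ and $b:=(t+\ln n)/p$. With probability at least $1-2e^{-t}$,
\[
b_x\leq b\ \text{ for all }x\in U,\qquad\text{and}\qquad\sum_{x\in U}b_x\leq\frac{n+bt}{p}.
\]
\end{lemma}
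\begin{proof}
A vertex $x$ with $|B_G(x,R)|=s$ lies in $U$ with probability at most $e^{-ps}$, and then $b_x\leq s$. The bound on the expectation follows from $se^{-ps}\leq1/p$.

Let $\Lambda:=\{u\in V:|B_G(u,R)|\leq b\}$, a set that does not depend on the random choices. A vertex outside $\Lambda$ lies in $U$ with probability at most $e^{-pb}=e^{-t}/n$. Hence $U\subseteq\Lambda$ with probability at least $1-e^{-t}$.

For $x\in V$, put $I_x:=B_G(x,R)\cap\Lambda$. Let $Z_x:=p|I_x|$ if $S\cap I_x=\emptyset$, and $Z_x:=0$ otherwise. Then
\[
\E\left[e^{Z_x}\right]\leq1+e^{p|I_x|}(1-p)^{|I_x|}\leq2<e.
\]
The variable $Z_x$ depends only on the sampling decisions in $I_x$. A vertex $u$ lies in $I_x$ only if $u\in\Lambda$ and $x\in B_G(u,R)$, and hence for at most $b$ vertices $x$. By Lemma~\ref{lm:finner}, $\sum_xZ_x\leq n+bt$ with probability at least $1-e^{-t}$.

If $U\subseteq\Lambda$, then every $x\in U$ satisfies $b_x\leq b$ and $b_x\leq|I_x|=Z_x/p$. The lemma follows.
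\end{proof}

\begin{lemma}\label{lm:size}
Suppose that $pq^R\geq1$. Then $\E[|F_U|]\leq8qn$. For every $t\geq1$, with probability at least $1-4e^{-t}$,
\[
|S|\leq2pn+t\qquad\text{and}\qquad|F_U|\leq8q\left(n+\frac{t(t+\ln n)}{p}\right).
\]
\end{lemma}
\begin{proof}
Given the first stage, Lemma~\ref{lm:moment} and $q^{-R}\leq p$ yield $\E[e^{Y_x/(4q)}]\leq e^{1+pb_x}$. By Jensen's inequality, $\E[Y_x]\leq4q(1+pb_x)$. Summing over $x\in U$ and applying Lemma~\ref{lm:balls} gives the bound on the expectation.

Now fix an outcome of the first stage for which both tail bounds of Lemma~\ref{lm:balls} hold. The shift $\delta_u$ is an argument of at most $b_u\leq b$ of the variables $Y_x$. By Lemma~\ref{lm:finner}, with probability at least $1-e^{-t}$,
\[
\frac{|F_U|}{4q}\leq\sum_{x\in U}(1+pb_x)+bt\leq2(n+bt).
\]
Finally, $\E[e^{|S|}]\leq e^{(e-1)pn}$, so $\P[|S|>2pn+t]\leq e^{-t}$.
\end{proof}

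It remains to choose the parameters and to connect the cells.

\begin{restated}{Theorem~\ref{thm:main}}
For every integer $k\geq 2$, a tree-supported sparsified $(\zeta,2k-2)$-low diameter decomposition can be computed in $2k-2$ rounds of the CONGEST model, where $\E[\zeta]\leq 10n^{1+1/k}$ and, for every $t\geq 1$,
\[
\P\left[\zeta>10n^{1+1/k}+10nt(t+\ln n)\right]\leq 4e^{-t}.
\]
\end{restated}
\begin{proof}
Run $\Cluster(p,R,q)$ with $q=n^{1/k}$, $p=q/n$, and $R=k-1$, so that $pq^R=1$. Let $F$ consist of $F_U$, the edges of all cluster trees, and one edge from every vertex into every cell adjacent to it. The edges of the last kind are chosen locally after the final round, so the running time is $2k-2$. By Lemma~\ref{lm:trees}, the trees have height at most $k-1$.

Consider an edge of $G$. If it lies inside a cluster, one of its endpoints is not the center and has its parent edge in $F$. If it leaves a cell, the endpoint outside that cell has an edge of $F$ into it. Otherwise it joins two second-stage clusters, and Lemma~\ref{lm:trees} applies. We thus have a decomposition with $\zeta=|F|\leq n+n|S|+|F_U|$.

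By Lemma~\ref{lm:size}, $\E[\zeta]\leq n+qn+8qn\leq10qn$. Moreover, with probability at least $1-4e^{-t}$,
\[
\zeta\leq n+n(2q+t)+8qn+8nt(t+\ln n)\leq10qn+10nt(t+\ln n).\qedhere
\]
\end{proof}

\subsection{Constructing a Spanner}
The set $F$ above contains the cluster trees, which makes it a spanner. Indeed, one endpoint of any edge reaches the cluster of the other in one step, and then reaches the other endpoint through the tree in at most $2k-2$ steps. Taking $t=(c+2)\ln n$ gives the following.

\begin{corollary}\label{cor:spanner}
For every integer $k\geq2$, a spanner of stretch $2k-1$ can be computed in $2k-2$ rounds of the CONGEST model. With high probability, it has $O(n^{1+1/k}+n\log^2n)$ edges.
\end{corollary}

\subsection{Constructing a Synchronizer}
We use the following form of synchronizer $\gamma$. Time is measured under the usual convention that every message is delayed by at most one unit.

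\begin{lemma}[\cite{Awerbuch85}; see {\cite[Section 3.2]{FGV21}}]
Suppose that a tree-supported sparsified $(\zeta,\delta)$-low diameter decomposition can be computed in $T_0$ synchronous CONGEST rounds. After a setup with $O(T_0)$ time and $O((T_0+\delta)m)$ messages, any synchronous CONGEST algorithm with $T$ rounds and $M$ messages can be simulated asynchronously with $O(T\delta)$ time and $O(M+T(\zeta+n))$ messages.
\end{lemma}

Theorem~\ref{thm:main} provides $T_0=\delta=2k-2$ and, with high probability, $\zeta=O(n^{1+1/k}+n\log^2n)$. This proves Corollary~\ref{cor:sync}.

\section{Constructing a Spanner of Large Stretch}\label{sec:large}
In this section we remove the term $n\log^2n$ from Corollary~\ref{cor:spanner}. Write $\ell:=\ln n$. The term is already $O(n^{1+1/k})$ if $k\leq\ell/(2\ln\ell)$ or if $n$ is bounded by a constant. If $k>\ell$, we can replace $k$ by $\lfloor\ell\rfloor$, because $n^{1/\lfloor\ell\rfloor}=O(1)$. We therefore assume that $n$ is sufficiently large and that
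\[
\frac{\ell}{2\ln\ell}<k\leq\ell.
\]
We use the parameters
\[
\rho:=\lceil\ln\ell\rceil,\qquad w:=2\rho+3,\qquad P:=4\lceil\sqrt\ell\,\rceil,\qquad K:=\left\lceil\frac{32(c+4)k}{P}\right\rceil,\qquad R:=k-2-(P+1)w.
\]
Note that $k-R=O(\sqrt\ell\ln\ell)=o(k)$. Consequently,
\begin{equation}\label{eq:slack}
n^{1/R}=n^{1/k}\exp\left(\frac{\ell(k-R)}{kR}\right)=n^{1/k}\exp\left(O\left(\frac{\ln^3\ell}{\sqrt\ell}\right)\right)=O(n^{1/k}).
\end{equation}

\subsection{Construction}
The spanner $H$ is built in three steps.

\subparagraph*{Step 1: Small and large cells.}
Run $\Cluster(1/\ell,\rho,e)$ and $\Cluster(\ell^2/n,R,n^{1/R})$ independently, both on the whole graph $G$. Denote their sets $S$ and $U$ by $S_1,U_1$ and $S_2,U_2$. Add $F_{U_1}$, $F_{U_2}$, and the trees of all second-stage clusters to $H$.

Then recompute the cells of both runs with the radius increased by one, and add their trees to $H$. We call the resulting cells of $S_1$ \emph{small} and those of $S_2$ \emph{large}. Their trees have height at most $\rho+1$ and $R+1$, respectively.

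Call an edge \emph{remaining} if it lies neither in $G[U_1]$ nor in $G[U_2]$. Such an edge has an endpoint within distance $\rho$ of $S_1$ and an endpoint within distance $R$ of $S_2$. Hence each of its endpoints lies in both a small cell and a large cell.

\subparagraph*{Step 2: Merging.}
Let $\Gamma$ be the graph whose nodes are the small cells that intersect a large cell. Two nodes are adjacent if $G$ has an edge between them. The initial \emph{label} $\lambda_0(D)\in S_2$ of a node $D$ is the center with the smallest identifier among the large cells that intersect $D$.

Every $u\in S_2$ draws an independent uniform \emph{rank} from $\{1,\dots,n^{c+4}\}$. From now on, labels are ordered by rank, with ties broken by identifier. In each phase $i=0,\dots,P-1$, every node $D$ does the following.
\begin{enumerate}
\item It computes the set $\mathcal L_i(D)$ of the $K$ smallest distinct labels in $\{\lambda_i(D'):D'\in B_\Gamma(D,1)\}$, or of all these labels if there are fewer than $K$.
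\item For every $u\in\mathcal L_i(D)\setminus\{\lambda_i(D)\}$, it adds to $H$ one edge of $G$ from $D$ to a node $D'$ with $\lambda_i(D')=u$.
\item It sets $\lambda_{i+1}(D):=\min\mathcal L_i(D)$.
\end{enumerate}

\subparagraph*{Step 3: Completion.}
Consider a remaining edge whose endpoints lie in the nodes $D$ and $D'$, where possibly $D=D'$. It is \emph{settled} if, in some phase $i$, we have $\lambda_i(D')\in\mathcal L_i(D)$ or $\lambda_i(D)\in\mathcal L_i(D')$. Add every remaining edge that is not settled to $H$.

\subsection{Stretch and Running Time}
\begin{lemma}\label{lm:stretch}
For every outcome of the random choices, $H$ has stretch $2k-1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:trees}, the endpoints of an edge of $G[U_1]$ or $G[U_2]$ are at distance at most $2\max\{\rho,R\}-1\leq2k-1$ in $H$. Unsettled edges belong to $H$. For the settled edges, we show that every node $D$, vertex $x\in D$, and phase $i$ satisfy
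\[
d_H(x,\lambda_i(D))\leq R+1+(i+1)w\qquad\text{and}\qquad d_H(x,u)\leq R+1+(i+2)w\ \text{ for }u\in\mathcal L_i(D).
\]
Any two vertices of a small cell are at distance at most $2\rho+2=w-1$ in $H$. This gives the first bound for $i=0$, since $D$ intersects the large cell of $\lambda_0(D)$. The first bound for phase $i$ implies the second, because $x$ reaches a node with label $u$ in at most $w$ steps. The second bound for phase $i$ implies the first for phase $i+1$.

Both endpoints of a settled edge are therefore within distance $R+1+(P+1)w=k-1$ of a common vertex in $H$.
\end{proof}

\begin{lemma}\label{lm:time}
The construction takes $O(k)$ rounds in the CONGEST model.
\end{lemma}
\begin{proof}
Step 1 takes $O(k)$ rounds by Section~\ref{sec:implementation}. In another $O(k)$ rounds, the ranks are sent down the trees of the large cells and every small cell determines its initial label. A label together with its rank has $O(\log n)$ bits.

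A phase starts with every vertex sending the label of its node to its neighbors. The $K$ smallest distinct labels seen in $D$, each with an edge over which it was seen, are then collected by pipelining. A vertex at depth $a$ sends the $j$-th smallest distinct label seen in its subtree to its parent in round $\rho+1-a+j$. It knows this label in time, having already received the $j$ smallest labels from each child. The root then broadcasts the list and the chosen edges.

A phase thus takes $O(\rho+K)$ rounds, and all phases together take $O(P\rho+PK)=O(k)$ rounds. For Step 3, each endpoint of an edge checks one of the two conditions, and the endpoints exchange one bit.
\end{proof}

\subsection{Size}
The main task is to show that Step 3 is unlikely to add anything. Call a node $D$ \emph{crowded} in phase $i$ if $\lambda_i(D)\notin\mathcal L_i(D)$. In that case its neighbors have at least $K$ distinct labels smaller than its own.

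\begin{lemma}\label{lm:crowded}
Fix an outcome of Step 1 with $|S_2|\leq\ell^3$, and condition on the ranks being distinct. Then every node $D$ is crowded in at least $P/2$ phases with probability at most $n^{-c-3}$.
\end{lemma}
\begin{proof}
Under this conditioning, $\Gamma$ and the initial labels are fixed, and the order on $S_2$ is uniformly random. Let
\[
A_i:=\{\lambda_0(D'):D'\in B_\Gamma(D,i)\}.
\]
The sets $A_0\subseteq A_1\subseteq\dots\subseteq A_P$ do not depend on the order. By induction, the label of any node in phase $i$ is the smallest initial label within distance $i$ of it in $\Gamma$. So $\lambda_i(D)=\min A_i$, and the labels of the neighbors of $D$ in phase $i$ lie in $A_{i+1}$. Hence, if $D$ is crowded in phase $i$, the following event occurs:
\[
\mathcal E_i:\quad\text{at least $K$ elements of $A_{i+1}$ precede all elements of $A_i$.}
\]
Put $\gamma_i:=\ln(|A_{i+1}|/|A_i|)$. Revealing the first $K$ elements of $A_{i+1}$ one at a time shows that
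\[
\P[\mathcal E_i]\leq\left(1-\frac{|A_i|}{|A_{i+1}|}\right)^K\leq\gamma_i^K.
\]

The event $\mathcal E_i$ is determined by the set of positions that $A_i$ occupies in the order on $A_{i+1}$. This set is independent of the order within $A_i$, which determines $\mathcal E_0,\dots,\mathcal E_{i-1}$. The events $\mathcal E_0,\dots,\mathcal E_{P-1}$ are therefore mutually independent.

Since $\sum_{i<P}\gamma_i\leq\ln|S_2|\leq3\ln\ell$, at most $P/4$ phases have $\gamma_i>12\ln\ell/P$. For large $n$, all other phases have $\gamma_i\leq\ell^{-1/4}$. If $D$ is crowded in at least $P/2$ phases, then $\mathcal E_i$ occurs in at least $P/4$ of these other phases. By a union bound over the sets of $P/4$ such phases, this has probability at most
\[
2^P\ell^{-KP/16}\leq2^P\exp\left(-2(c+4)k\ln\ell\right)\leq2^Pn^{-c-4}\leq n^{-c-3}.
\]
Here we used $KP\geq32(c+4)k$, then $2k\ln\ell>\ell$, and finally $2^P\leq n$.
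\end{proof}

\begin{restated}{Theorem~\ref{thm:spanner}}
For every integer $k\geq2$, there is a CONGEST algorithm that always terminates in $O(k)$ rounds and always outputs a spanner of stretch $2k-1$. With high probability, the spanner has $O(n^{1+1/k})$ edges.
\end{restated}
\begin{proof}
By the reductions at the start of this section and Lemmas~\ref{lm:stretch} and~\ref{lm:time}, only the size of $H$ is left to bound. Both runs in Step 1 satisfy the hypothesis of Lemma~\ref{lm:size}. Apply it with $t=(c+2)\ell$ and use~\eqref{eq:slack}. With probability at least $1-8n^{-c-2}$,
\begin{align*}
|S_1|&\leq2n/\ell+t=O(n/\ell), & |F_{U_1}|&\leq8e\left(n+O(\ell^3)\right)=O(n),\\
|S_2|&\leq2\ell^2+t\leq\ell^3, & |F_{U_2}|&\leq8n^{1/R}\left(n+O(n)\right)=O(n^{1+1/k}).
\end{align*}
Suppose that these bounds hold. The four forests of Step 1 have fewer than $4n$ edges. Step 2 adds at most $|S_1|PK=O(nk/\ell)=O(n)$ edges.

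The ranks are distinct with probability at least $1-n^{-c-2}$. Given this, Lemma~\ref{lm:crowded} shows that, with probability at least $1-n^{-c-2}$, every node is crowded in fewer than $P/2$ phases. Now take a remaining edge with endpoints in $D$ and $D'$. There is a phase $i$ in which neither node is crowded, and by symmetry we may assume $\lambda_i(D')\leq\lambda_i(D)$. The list $\mathcal L_i(D)$ contains $\lambda_i(D)$, and hence also every smaller label of a neighbor of $D$. So $\lambda_i(D')\in\mathcal L_i(D)$, and the edge is settled. Step 3 therefore adds no edges.

The total failure probability is at most $10n^{-c-2}\leq n^{-c}$.
\end{proof}

\section{Constructing a Spanner in Exactly \texorpdfstring{$k$}{k} Rounds}\label{sec:krounds}
With longer messages, a vertex can keep track of many centers at once, which gives concentration at every vertex separately. Let $q:=n^{1/k}$ and $L:=\lceil(c+2)\ln n\rceil$. We may assume $k\leq n$.

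Every vertex owns $L$ \emph{tokens}. Each token $a$, with owner $o(a)$, receives an independent $(q,k-1)$-shift $\delta_a$. It also has a distinct number $\varepsilon_a\in(0,1)$, which encodes its owner and its index. For tokens in the connected component of $x$, let
\[
\sigma_x(a):=\delta_a+\varepsilon_a-d_G(o(a),x).
\]
Let $A(x)$ be the set of the $L$ tokens with the highest scores at $x$, and let $\tau(x)$ be the lowest of these $L$ scores. The following property of such lists is familiar from source detection~\cite{LP13}.

\begin{lemma}\label{lm:lists}
If $a\in A(x)$, then $d_G(o(a),x)\leq k-1$, and $a\in A(y)$ for every neighbor $y$ of $x$ that is closer to $o(a)$. In $k$ rounds with messages of $O(\log^2n)$ bits, every vertex can learn its own list and the lists of its neighbors, together with their scores.
\end{lemma}
\begin{proof}
The $L$ tokens of $x$ have positive scores at $x$. Hence $\sigma_x(a)>0$, and $d_G(o(a),x)\leq\delta_a\leq k-1$. If a token $a'$ beats $a$ at $y$, then $\sigma_x(a')\geq\sigma_y(a')-1>\sigma_y(a)-1=\sigma_x(a)$. So fewer than $L$ tokens beat $a$ at $y$.

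For the computation, every vertex maintains $L$ tokens with estimated scores, starting with its own. In every round, it sends this list to its neighbors and subtracts one from the estimates it receives. It then takes the best estimate for each token and keeps the $L$ best tokens. Estimates never exceed the true scores. Hence a token of $A(x)$ that reaches $x$ with its true score is never discarded there. By the first part and induction on $i$, a token of $A(x)$ whose owner is at distance $i$ does so within $i$ rounds. All lists are thus correct after $k-1$ rounds, and round $k$ delivers them to the neighbors.
\end{proof}

\begin{restated}{Theorem~\ref{thm:krounds}}
For every integer $k\geq2$, there is a $k$-round algorithm with messages of $O(\log^2 n)$ bits in which every vertex selects some of its incident edges. The selected edges always form a spanner of stretch $2k-1$. With high probability, every vertex selects at most $8n^{1/k}+O(\log n)$ edges.
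\end{restated}
\begin{proof}
After computing the lists, $x$ selects two kinds of edges. For every $a\in A(x)$ with $o(a)\neq x$, it selects an edge to a neighbor $y$ with $a\in A(y)$ and $\sigma_y(a)=\sigma_x(a)+1$. In addition, among its neighbors $y$ with $\tau(y)\geq\tau(x)$, it chooses a maximal set $Q_x$ whose lists are pairwise disjoint, and it selects the edges to $Q_x$.

By Lemma~\ref{lm:lists}, edges of the first kind connect every vertex to the owner of each token in its list by a path of length at most $k-1$. Let $(x,y)\in E$ with $\tau(y)\geq\tau(x)$. By maximality, some $z\in Q_x$, possibly $y$ itself, shares a token $a$ with $y$. The route from $x$ through $z$ and $o(a)$ to $y$ has length at most $2k-1$.

For the size, note that every token in the list of some $z\in Q_x$ has score at least $\tau(z)-1\geq\tau(x)-1$ at $x$. Apply Lemma~\ref{lm:ties} to the scores at $x$, with $h:=\lceil4qL\rceil$. Since the lists are disjoint, $L|Q_x|\leq W$. The variable $N$ is binomial with mean at most $nLq^{1-k}=qL$. Markov's inequality, applied to $e^N$ and to $e^{-\Bin(h,1/q)}$, gives
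\[
\P[N>h]\leq e^{(e-1)qL-4qL}\leq e^{-L},\qquad\P[\Bin(h,1/q)<L]\leq e^{L-4(1-1/e)L}\leq e^{-L}.
\]
With probability at least $1-2ne^{-L}\geq1-n^{-c}$, every $x$ therefore has $|Q_x|\leq2h/L\leq8q+2$, and so selects at most $8q+L+2$ edges.
\end{proof}

\section{Conclusion}
A spanner of stretch $2k-1$ and size $O(n^{1+1/k})$ can be computed with high probability in $O(k)$ rounds of the CONGEST model, with the randomness affecting only the size. For $k\leq\ln n/(2\ln\ln n)$, the same holds for sparsified low diameter decompositions, and hence for the message overhead of the synchronizer built on them.

Two gaps remain between these results and the in-expectation bounds of~\cite{FGV21}. We do not know whether exactly $k$ rounds suffice with messages of $O(\log n)$ bits. We also do not know whether the term $n\log^2n$ can be removed for decompositions, since the trees of Section~\ref{sec:large} overlap and do not form a partition. The question from~\cite{FGV21} of a deterministic algorithm with these bounds also remains open.

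\appendix
\section{A Single Stage of Random Shifts Does Not Concentrate}\label{app:example}
We show that a sharper analysis of the algorithm of~\cite{FGV21} could not give Theorem~\ref{thm:main}. Chang and Li~\cite{CL23} make the corresponding observation for ordinary low diameter decompositions.

We need only two facts about that algorithm. Every vertex $u$ draws an independent $(n^{1/k},k-1)$-shift $\delta_u$. For every vertex $x$ and every $u\neq x$ that maximizes $\delta_u-d_G(u,x)$, the output $F$ contains the first edge of a shortest path from $x$ to $u$.

\begin{lemma}
Fix $k\geq8$. Let $q$ be a sufficiently large integer, let $n=q^k$, and let $\mu$ be an integer with $1\leq\mu\leq q/4$. There is an $n$-vertex graph on which the algorithm of~\cite{FGV21} outputs at least $\mu n^{1+1/k}/12$ edges with probability at least $e^{-2\mu}/2$.
\end{lemma}
\begin{proof}
The graph has hubs $h_1,\dots,h_{\mu q}$ and $q^{k-2}$ blocks of $q^2-1$ vertices each. Isolated vertices bring the total to $n$. Block $\alpha$ consists of vertices $y_{\alpha,i}$ and $z_{\alpha,i}$ for $1\leq i\leq\mu q$, and a set $X_\alpha$ of $q^2-1-2\mu q\geq q^2/3$ further vertices. Each $y_{\alpha,i}$ is adjacent to all of $X_\alpha$, and each $z_{\alpha,i}$ is adjacent to $y_{\alpha,i}$ and $h_i$.

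With probability $(1-q^{1-k})^{\mu q^{k-1}}\geq e^{-2\mu}$, no $z$-vertex has shift $k-1$. Condition on this event, under which the shifts remain independent. Each of the following then holds with probability $1-o(1)$ as $q\to\infty$, uniformly in $\mu$.
\begin{itemize}
\item At least half of the indices $i$ are \emph{good}, meaning that some $z_{\beta,i}$ has shift $k-2$. Indeed, the indices are good independently, each with probability at least $1-e^{-(1-1/q)}\geq0.6$.
\item All hubs have shift at most $k-3$. This fails with probability at most $\mu q^{3-k}$.
\item At least half of the blocks are \emph{quiet}, meaning that all their shifts are at most $k-6$. A block fails to be quiet with probability at most $q^2q^{5-k}\leq1/q$, and Markov's inequality applies.
\end{itemize}
Suppose that all three hold, and let $x\in X_\alpha$ for a quiet block $\alpha$. The hubs are at distance $3$ from $x$. In the other blocks, the $z$-vertices are at distance $4$ and all further vertices are at distance at least $5$. Hence $\max_u(\delta_u-d_G(u,x))=k-6$. For every good $i$, this maximum is attained by some $z_{\beta,i}$ with $\beta\neq\alpha$. The only shortest path from $x$ to this vertex starts with $(x,y_{\alpha,i})$, so that edge lies in $F$. Altogether,
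\[
|F|\geq\frac{q^{k-2}}{2}\cdot\frac{q^2}{3}\cdot\frac{\mu q}{2}=\frac{\mu n^{1+1/k}}{12}.\qedhere
\]
\end{proof}

With $\mu=\lfloor(\ln n)/4\rfloor$, the output has $\Omega(n^{1+1/k}\log n)$ edges with probability at least $n^{-1/2}/2$.

\end{document}
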